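\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Exact delay asymptotics for the $GI/GI/1$ queue]
{Harmonic functions and exact delay asymptotics for the $GI/GI/1$ queue
under processor sharing and random order of service}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K25, 60F10 (primary), 60J05, 31C05 (secondary)}

\begin{document}

\begin{abstract}
We find exact tail asymptotics, in the Cram\'er case, for the stationary
sojourn time in the $GI/GI/1$ processor sharing queue and for the stationary
waiting time in the $GI/GI/1$ queue served in random order. The law
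$Ct^{-5/6}e^{-\gamma t-\beta t^{1/3}}$, found by Pollaczek and Flatto for the
$M/M/1$ queue, holds for non-singular interarrival and service time
distributions, with explicit $\gamma$ and $\beta$. For processor sharing we
assume that the service time tail is exponential up to a regularly varying
factor, and this factor reappears in the answer. The proof rests on a
non-uniform exponential change of measure. The constant $C$ is expressed
through a harmonic function of a substochastic kernel.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $A_1,A_2,\ldots$ and $B_1,B_2,\ldots$ be two independent
sequences of independent copies of positive random variables $A$ and $B$,
where $\E B<\E A<\infty$. Customer $j\ge1$ arrives at a single server at time
$T_j=A_1+\dots+A_j$ and brings the amount of work $B_j$. A {\it tagged}
customer, whose service time is one more copy of $B$, arrives at time $T_0=0$
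and finds the queue in its stationary state. We consider two disciplines.
Under {\it processor sharing} (PS) all customers present are served at equal
rates, and $V$ denotes the sojourn time of the tagged customer. Under
{\it random order of service} (ROS) the next customer to be served is drawn
uniformly from those waiting, and $V$ denotes the waiting time of the tagged
customer.

Throughout, the distributions of $A$ and $B$ have non-zero absolutely
continuous components, and there are $\theta>0$ and $\gamma>0$ such that
\begin{equation}\label{cramer}
\E e^{\theta(B-A)+\gamma A}=1,\qquad \E(B-A)e^{\theta(B-A)+\gamma A}=0,\qquad
\E e^{\theta'B}<\infty\ \mbox{ for some }\theta'>\theta .
\end{equation}
If $\Psi$ is defined by $\E e^{xB-\Psi(x)A}=1$, this says that $x-\Psi(x)$
attains its maximum $\gamma$ at an interior point $\theta$ of its domain.
This is so whenever $\E e^{xB}$ increases to infinity at a finite positive
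abscissa, in particular for all phase-type and gamma service times. For PS,
and only for PS, we also assume that
\begin{equation}\label{tail}
\P\{B>x\}=L(x)e^{-\nu x},\qquad L\mbox{ regularly varying at infinity}.
\end{equation}
Then $\nu>\theta$.

For the $M/M/1$ queue with ROS, Pollaczek \cite{Pol} and Flatto \cite{Fl}
showed that $\P\{V>t\}\sim Ct^{-5/6}e^{-\gamma t-\beta t^{1/3}}$. This
carries over to PS, because the two tails are proportional when service times
are exponential, see \cite{Co,BBMN}. Zhen and Knessl \cite{ZK} derived
expansions of the same type for PS with Poisson arrivals. These works start
from explicit transforms, which are not available for the $GI/GI/1$ queue.
There, to our knowledge, the light-tailed case has been settled only on the
logarithmic scale: Mandjes and Zwart \cite{MZ} proved that
$\log\P\{V>t\}\sim-\gamma t$ for PS. Exact asymptotics for heavy tails are
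much better understood, see \cite{ZB,BFLN} and the survey \cite{BNZ}.

We prove that, for every queue described above,
$$
\P\{V>t\}\sim C\,L(t^{1/3})\,t^{-5/6}e^{-\gamma t-\beta t^{1/3}}
\quad\mbox{as }t\to\infty,
$$
where $0<C<\infty$, the constant $\beta$ is given by \eqref{beta}, and the
factor $L$ is absent for ROS. See Theorems \ref{th:ps} and \ref{th:ros}.

The plan of the proof comes from the work of Denisov, Korshunov and Wachtel
\cite{DKW} on asymptotically homogeneous Markov chains. A Cram\'er transform
produces a kernel which is not stochastic. If the defect of its total mass is
not summable, it is compensated by a non-uniform change of measure, whose
parameter solves the Cram\'er equation locally. What remains is summable,
and a convergent product then gives both a harmonic function and the constant
in the asymptotics.

The theorems of \cite{DKW} do not apply here. The state of our chain is a
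list of residual service times, its drift vanishes after the first transform,
and it has to return to a bounded set at a prescribed time. In Section
\ref{sec:change} we perform both changes of measure and discard atypical
paths. In Section \ref{sec:mass} we show that the defect is, on average,
inversely proportional to the workload. The harmonic function is constructed
in Section \ref{sec:harm}, and Section \ref{sec:queue} returns to the
stationary queue.

\section{On the change of measure for the tagged customer}\label{sec:change}

Put $\xi_j=B_j-A_j$ and $Y_k=\xi_1+\dots+\xi_k$. Under the measure $\P^*$, let
the pairs $(A_j,B_j)$ be independent, with density $e^{\theta\xi_j+\gamma A_j}$
with respect to their original law. Denote
$$
a=\E^*A=\E^*B,\qquad v=\Var^*\xi_1,\qquad\Lambda(\lambda)=\log\E^*e^{\lambda\xi_1}.
$$
To treat both disciplines together, we set
$$
(\iota,\kappa,b)=\bigl(1,\ \nu-\theta,\ \tfrac12\E^*B^2\bigr)\ \mbox{ for PS},
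\qquad(\iota,\kappa,b)=(0,1,a)\ \mbox{ for ROS},
$$
and
\begin{equation}\label{beta}
\beta=3\Bigl(\frac{\pi^2\kappa^2b^2}{2av}\Bigr)^{1/3}.
\end{equation}
A {\it state} $z$ is the list of residual service times of the customers
other than the tagged one. It has length $N(z)$ and sum $W(z)$. We write
$z_k$ for the state just after $T_k$, $N_k=N(z_k)$, and $N(u)$ for the length
of the list at time $u$.

For PS, keep the tagged customer in the system for ever. Its attained service
is $s(u)=\int_0^u(1+N(x))^{-1}dx$, so that
\begin{equation}\label{ps.rep}
\P\{V>t\}=\E L(s(t))e^{-\nu s(t)}.
\end{equation}
Put $\sigma_k=s(T_k)$, $\Delta_k=\sigma_k-\sigma_{k-1}$ and
$$
\alpha(z)=e^{\theta W(z)},\qquad
\Phi(z,r)=\P\{A>r\}e^{\gamma r-\theta W(z)-\nu s(z,r)},
$$
where $s(z,r)$ is the service attained in time $r$ from the state $z$ if
nobody arrives.

For ROS, we may attach the service times to the successive services rather
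than to the customers. While the tagged customer waits, the list then evolves
as in the first-come first-served queue. A departure which leaves $i$ other
customers is not followed by the service of the tagged one with probability
$i/(i+1)$. The ratios of successive values of $N(u)$ telescope, so the
product of these probabilities over $[0,t]$ equals
$\frac{N(t)}{N_0}\prod_{0<T_j\le t}(1-1/N_j)$. Both expressions vanish if the
list becomes empty. Accordingly, put $\Delta_k=-\log(1-1/N_k)\in(0,\infty]$,
$\sigma_k=\Delta_1+\dots+\Delta_k$ and
$$
\alpha(z)=\frac{e^{\theta W(z)}}{N(z)}\I\{N(z)\ge1\},\qquad
\Phi(z,r)=\P\{A>r\}e^{\gamma r-\theta W(z)}N(z,r),
$$
where $N(z,r)$ is the number of customers of $z$ still present after time $r$.

In both cases $\Phi(z,r)=0$ for $r<0$, and we define
$$
W_k=W(z_0)+Y_k+\iota\sigma_k,
$$
with $0\cdot\infty=0$. Conservation of work gives $W_k=W(z_k)$ as long as
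$\sigma_k<\infty$. Consider the substochastic kernel $Q$ and the function $U$
given by
$$
Qf(z)=\E^*_ze^{-\kappa\Delta_1}f(z_1),\qquad
U(t,z)=\sum_{n=0}^\infty\E^*_ze^{-\kappa\sigma_n}\Phi(z_n,t-T_n).
$$
We decompose according to the number $n$ of arrivals in $(0,t]$. Since
$d\P/d\P^*=e^{-\theta Y_n-\gamma T_n}$ on the first $n$ pairs,
\begin{equation}\label{rep}
e^{-\gamma t}\,\E\alpha(z_0)U(t,z_0)=
\begin{cases}\E e^{-\nu s(t)}&\mbox{for PS},\\ \P\{V>t\}&\mbox{for ROS}.\end{cases}
\end{equation}
Put $c_0=(\theta-\gamma)/2$. It is positive because $\E e^{\theta B}>1$.
We have $s(z,r)\ge(r-W(z))^+$, and $N(z,r)=0$ for $r\ge W(z)$. Hence
\begin{equation}\label{Phi}
\alpha(z_0)\Phi(z_n,r)\le(n+1)e^{\theta W_0-c_0(W(z_n)+r)}.
\end{equation}

The stationary workload is distributed as $\sup_{k\ge0}Y_k$, and
$\E e^{\theta\xi_1}<1$. So we can fix $0<\varepsilon\le\min(c_0,\kappa)/4$
such that $\E^*e^{4\varepsilon(A+B)}<\infty$ and
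$$
\mathsf M:=\E e^{(\theta+2\varepsilon)W_0}<\infty
$$
for the stationary state. Until Section \ref{sec:queue}, $z_0$ is any random
state which is independent of the input and has $\mathsf M<\infty$. Constants
do not depend on its law unless we say so. Our aim is to show that
$$
G(t):=t^{5/6}e^{\beta t^{1/3}}\,\E\alpha(z_0)U(t,z_0)
$$
converges.

We turn to the second change of measure. It will turn out that a step from
the level $y$ multiplies the mass by $e^{-\kappa b/y}$ on average. A tilt with
parameter $\lambda$ gives the mass $e^{\Lambda(\lambda)-\kappa b/y}$ and a
drift close to $v\lambda$. To keep this mass constant along a path $y(x)$, we
need $y'^2/2v-\kappa b/y$ to be constant. Thus, given $n$, let
$y''=-K/y^2$ and $y(0)=y(n)=0$, where $K=v\kappa b$. The solution is the cycloid
$$
x=\frac n{2\pi}(\omega-\sin\omega),\qquad y=\rho(1-\cos\omega),\qquad
0\le\omega\le2\pi,\qquad\rho=\Bigl(\frac{Kn^2}{4\pi^2}\Bigr)^{1/3}.
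$$
It is concave and symmetric. With $d=\min(x,n-x)$ we have $y\asymp d^{2/3}$
and $y^{(i)}=O(d^{2/3-i})$. Moreover,
$$
y(x)=\bar y(x)\bigl(1+O((x/n)^{2/3})\bigr),\qquad\bar y(x):=(9K/2)^{1/3}x^{2/3},
$$
for $x\le n/4$, and the same holds for the first two derivatives. Since
$\int_0^ny'^2=K\int_0^ny^{-1}=Kn/\rho$,
\begin{equation}\label{Sn}
S_n:=\int_0^n\Bigl(\frac{2\kappa b}y-\frac{y'^2}{2v}\Bigr)dx
=\frac{3\kappa bn}{2\rho}=\beta(an)^{1/3}.
\end{equation}

Write $y_k=y(k)$, $\bar y_k=\bar y(k)$ and $d_k=\max(1,\min(k,n-k))$. Let
$\lambda_j$ be $(y_j-y_{j-1})/v$ truncated at the levels $\pm\varepsilon$.
Put $\mu_k=\lambda_k-\lambda_{k+1}\ge0$ for $k<n$, and $\mu_n=0$. Then
$\lambda_{n+1-j}=-\lambda_j$, $\lambda_j=O(d_j^{-1/3})$, and
$\mu_k=\kappa by_k^{-2}(1+O(d_k^{-2}))$ for $k<n$.

Let $\P_n$ be obtained from $\P^*$ by giving the $j$th pair the density
$e^{\lambda_j\xi_j-\Lambda(\lambda_j)}$, $1\le j\le n$. All the variables
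$A_j$ and $B_j$ remain independent. If $f_j$ is one of
\begin{equation}\label{fs}
A_j,\qquad B_j,\qquad B_j^2,\qquad\I\{B_j>x\}\quad(x\ge0),
\end{equation}
then, uniformly in $x$,
\begin{equation}\label{mean}
\E_nf_j=\E^*f_1+\lambda_j\E^*f_1\xi_1+O(d_j^{-2/3}).
\end{equation}
In particular, $\E_n\xi_j=y_j-y_{j-1}+O(d_j^{-2/3})$ and
$\E_nT_n=an+O(n^{1/3})$. With $R=t-T_n$, we have
$\E\alpha(z_0)U(t,z_0)=\sum_n\E_n\Pi_n$, where
$$
\Pi_n=\alpha(z_0)\Phi(z_n,R)
\exp\Bigl\{-\kappa\sigma_n+\sum_{j=1}^n(\Lambda(\lambda_j)-\lambda_j\xi_j)\Bigr\}.
$$
Substitute $\xi_j=W_j-W_{j-1}-\iota\Delta_j$ and sum by parts. This gives
\begin{equation}\label{Pi}
\Pi_n=\alpha(z_0)\Phi(z_n,R)\exp\Bigl\{\lambda_1W_0-\lambda_nW_n
+\sum_{k=1}^n(\Lambda(\lambda_k)-\Gamma_k)\Bigr\},\qquad
\Gamma_k=\mu_kW_k+(\kappa-\iota\lambda_k)\Delta_k .
\end{equation}

An interval $I\subset\{1,\ldots,n\}$ is a {\it block of scale $d$} if
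$d\le d_k\le2d$ on $I$. We always write $q=d^{2/3}$. Sums of $1/y_k$ omit the
index $k=n$.

\begin{proposition}\label{pr:block}
For every block $I$ there is a random variable $\mathcal E_I\ge0$, depending
only on $(B_j)_{j\in I}$, such that $\E_ne^{2\mathcal E_I}\le e^{\log^Cn}$ for
large $n$ and
$$
\sum_{k\in I}\Gamma_k\ge\sum_{k\in I}\frac{2\kappa b}{y_k}-\mathcal E_I
\quad\mbox{on }\{\sigma_n<\infty\},
$$
whatever the state at the beginning of the block.
\end{proposition}

\begin{proof}
We have $\Gamma_k\ge0$, and the sum on the right is $O(d^{1/3})$. So we may
assume that $d\ge\log^{9}n$. It suffices to construct $\mathcal E_I$ with
\begin{equation}\label{Etail}
\P_n\{\mathcal E_I>(1+x)\log^Cn\}\le n^2e^{-x^2},\qquad x\ge0.
\end{equation}
Put $B_j'=\min(B_j,\log^2n)$.

Consider PS. For $j,k\in I$, let $I_{jk}=\I\{0\le k-j<B'_jy_j/b\}$. Customer
$j\le k$ has the residual $(B_j-\sigma_k+\sigma_j)^+$ at time $T_k$. Therefore
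$W_k\ge\sum_jI_{jk}(B_j'-\sigma_k+\sigma_j)$ and
$$
\sum_{k\in I}\mu_kW_k\ge X-\sum_{i\in I}X_i\Delta_i,\qquad
X=\sum_{j,k}\mu_kI_{jk}B'_j,\qquad X_i=\sum_{j<i\le k}\mu_kI_{jk}.
$$
Let $\delta=\max_i(X_i/(\kappa-\lambda_i)-1)^+$. The left side above is
nonnegative, so the inequality remains true if its right side is divided by
$1+\delta$. Hence $\sum_{k\in I}\Gamma_k\ge X/(1+\delta)\ge X-\delta X$, and we take
$$
\mathcal E_I=\Bigl(\sum_{k\in I}\frac{2\kappa b}{y_k}-X\Bigr)^++\delta X .
$$
If $I_{jk}=1$ and $j\le i\le k$, then $y_i/y_j$ and $\mu_ky_j^2/\kappa b$ are
$1+O(d^{-1/3}\log^2n)$. We use \eqref{mean} and $\E^*B^2=2b$. In $X$ we
discard the last $O(q\log^2n)$ values of $j$. In $X_i$, a given $j$ accounts
for at most $(B_j'y_j/b-(i-j)+1)^+$ values of $k$. This gives
$$
\E_nX\ge\sum_{k\in I}\frac{2\kappa b}{y_k}-\log^Cn,\qquad
\E_nX_i\le\frac{\kappa b}{y_i^2}\cdot\frac{\E^*(By_i/b)^2}2+\frac{\log^Cn}{d^{1/3}}
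=\kappa+\frac{\log^Cn}{d^{1/3}}.
$$
Grouped by $j$, $X$ is a sum of $O(d)$ independent terms of size
$O(q^{-1}\log^4n)$, and $X_i$ is a sum of $O(q\log^2n)$ independent terms of
size $O(q^{-1}\log^2n)$. In particular, $X=O(d^{1/3}\log^4n)$. Now
\eqref{Etail} follows from Hoeffding's inequality.

Consider ROS. Take an integer $p=O(q)$ with $\mu_kp\ge2/y_k$ on $I$. Let $X$
be the maximum of $(\sum_j(a-B_j'))^+$ over the subintervals of $I$ of length
at most $p$. If $k$ is not among the first $p$ indices of $I$, then
$W_k\ge a\min(N_k-1,p)-X$. Also, $\Delta_k\ge1/N_k$ and
$a\mu_kN_k+1/N_k\ge2\sqrt{a\mu_k}$. Thus
$\Gamma_k\ge2a/y_k-C(1+X)q^{-2}$, and we can take
$\mathcal E_I=C(1+Xd^{-1/3})$. Again, \eqref{mean} and Hoeffding's inequality
give \eqref{Etail}.
\end{proof}

We now fix the scales. Let $\ell$ be an even integer, and let
$$
t^{\eta/4}\le\ell\le t^\eta,\qquad m=\ell^D,\qquad h=\lfloor\sqrt m\rfloor,
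\qquad n'=n-m-h,
$$
where $D$ is a large integer and $\eta\in(0,1/(10D)]$ is arbitrary but fixed.
We write $O^*(x)$ for $O(\ell^Cx)$, where the exponent $C$ depends on neither
$D$ nor $\eta$. Finitely many bounds $O^*(m^{-c})$ will occur, and $D$ is
chosen so that all of them are $O(1/\ell)$. A quantity is {\it negligible} if
it is $O(e^{-\ell^c})$ for some $c>0$. It remains so after multiplication by
$e^{\log^Ct}$.

Split the indices into the {\it middle segment} $(m,n-m]$ and the two
{\it outer segments} $(0,m]$ and $(n-m,n]$. A segment, or a part of it, is
{\it regular} if
\begin{equation}\label{reg}
\Bigl|\sum_{i<j\le k}(f_j-\E_nf_j)\Bigr|\le\ell\sqrt{k-i}
\end{equation}
for all its subintervals $(i,k]$ and all $f_j$ in \eqref{fs}. In the outer
segments we replace $\E_nf_j$ in this definition by its limit as $n\to\infty$
with $j$ or $n-j$ fixed. This changes the sums by $o(1)$, and makes regularity
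of these segments a property which does not involve $n$.

Irregularity has negligible $\P_n$-probability. Indeed, truncate $A_j$ and
$B_j$ at $\ell^{1/4}$ and apply Hoeffding's inequality. By monotonicity, the
indicators have to be tested only at $O(n)$ quantiles and their left limits.

If all three segments are regular, then $A_j,B_j\le2\ell$, and \eqref{reg}
holds for all intervals with $4\ell$ in place of $\ell$. By \eqref{mean}, we
then have
\begin{equation}\label{R1}
Y_k-Y_i=y_k-y_i+O(\ell\sqrt{k-i}),
\end{equation}
and, in a range where $d_j\asymp d$,
\begin{equation}\label{R2}
\sum_{i<j\le k}(f_j-\E^*f_1)=O^*(\sqrt{k-i})\quad\mbox{if }k-i=O^*(q).
\end{equation}
Put
$$
w=W_m,\qquad w'=W_{n'}+Y_{n-m}-Y_{n'},\qquad
\mathcal X=[\bar y_m-\ell^2\sqrt m,\ \bar y_m+\ell^2\sqrt m].
$$
Let $\Omega$ be the event that all three segments are regular, $W_0\le\ell$,
$0\le R\le\ell$ and $w,w'\in\mathcal X$. Call $n$ {\it central} if
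$|an-t|\le\ell\sqrt t$.

\begin{proposition}\label{pr:negl}
Up to $\mathsf M$ times a negligible quantity,
$$
G(t)=t^{5/6}e^{\beta t^{1/3}}\sum_{n\ \mathrm{central}}\E_n\{\Pi_n;\Omega\}.
$$
\end{proposition}

\begin{proof}
By \eqref{Phi} and Chernoff's bound for $T_n$ under $\P^*$, the terms with
$n\notin[t/2a,2t/a]$ contribute $O(\mathsf Me^{-ct})$. For the other $n$, cut
$\{1,\ldots,n\}$ at the points $\lfloor2^im\rfloor\le n/2$, $i\in\mathbb Z$,
and at their mirror images. After subdivision, if necessary, we get
$O(\log n)$ blocks, and the variables $\mathcal E_I$ are independent. Since
$\sum2\kappa b/y_k-\sum\Lambda(\lambda_k)=S_n+O(\log n)$, it follows from
\eqref{Phi}, \eqref{Pi} and Proposition \ref{pr:block} that
\begin{equation}\label{upper}
\Pi_n\le n^Ce^{-S_n}
\exp\Bigl\{(\theta+\varepsilon)W_0+\sum_I\mathcal E_I-c_0(W_n+R)/2\Bigr\}.
\end{equation}
Here $W_n\ge0$ and $R\ge0$ unless $\Pi_n=0$.

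Let $x=|an-t|>\ell\sqrt t$. Then either $R\ge x/2$ or $|T_n-an|\ge x/2$. By
the Bernstein and Cauchy--Schwarz inequalities,
$\E_n\Pi_n\le\mathsf M\exp\{-S_n+\log^Ct-cx^2/t\}$. As
$S_n=\beta t^{1/3}+O(xt^{-2/3})$, these terms may be dropped.

For central $n$, \eqref{upper} allows us to drop the irregular inputs and the
events $W_0>\ell$, $W_n>\ell$ and $R>\ell$. For PS we may also drop the event
that $\sum_{k\in I}\Delta_k>\ell d^{1/3}$ for one of our blocks. Indeed, then
$\sum_{k\in I}\Gamma_k\ge\kappa\ell d^{1/3}/2$, which improves \eqref{upper}
by a factor $e^{-c\ell}$. On the remaining event, \eqref{R1} shows that $W_m$
and $W_{n-m}$ equal $\bar y_m+O(\ell\sqrt m)$. Finally,
$|W_{n-m}-w'|\le2\ell h$, because $\iota\Delta_j\le A_j$. So $\Omega$ occurs.
\end{proof}

\section{Loss of mass along a regular input}\label{sec:mass}

The arguments of this section are deterministic. The input is assumed to be
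regular on the range of indices under consideration. For PS we assume that
all residual service times are at most $2\ell$, and for ROS that the list has
not become empty before this range.

\begin{proposition}\label{pr:tube}
Let $m\le d_i\le2m$ and $|W_i-y_i|\le2\ell^2\sqrt m$. Then
\begin{equation}\label{tube}
W_k=y_k+O^*(d_k^{1/2}),\qquad\iota\Delta_k=O^*(d_k^{-2/3})
\end{equation}
for all $k$ with $d_k\ge m/2$ which lie in the same half of $[0,n]$ as $i$.
In particular, on $\Omega$ these relations hold whenever $d_k\ge m/2$.
\end{proposition}

\begin{proof}
For ROS this is \eqref{R1}. For PS, the workload between $T_{j-1}$ and $T_j$
is at least $\max(W_{j-1},W_j)-2\ell$, and $N(z)\ge W(z)/2\ell$. Hence
\begin{equation}\label{Delta}
\Delta_j\le4\ell^2/\max(W_{j-1},W_j).
\end{equation}
Move away from $i$ in either direction. As long as $W_j\ge y_j/2$, the next
increment of $\sigma$ is $O^*(d_j^{-2/3})$. These increments add up to
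$O^*(d_k^{1/3})$, so \eqref{R1} gives \eqref{tube} at the next index $k$. This
implies $W_k\ge y_k/2$, and the induction continues.
\end{proof}

We need a discrete form of Young's inequality \cite{Yo}. Suppose that, within
an interval of $p$ indices, $|\sum_{i<j\le k}e_j|\le\sqrt{k-i}$ and
$|g_k-g_i|\le\omega\sqrt{k-i}$. Then
\begin{equation}\label{young}
\Bigl|\sum e_jg_j\Bigr|\le\sqrt p\max|g_j|+\omega p\lceil\log_2p\rceil.
\end{equation}
Indeed, $\sum_{j\in I}e_j(g_j-g_{\min I})$ differs by at most $\omega|I|$ from
the sum of the same expressions for the two halves of $I$, and we can iterate.

For PS, let $M_j$ be half the sum of the squares of the residual service
times in $z_j$, and put
$$
\chi_j=M_j/W_j,\qquad\chi_*=\E^*B^3/(6b).
$$
For ROS, put $\chi_j=0$. The last assertion of the next proposition is a
quantitative form of state space collapse. Its reduction to a renewal equation
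is known from heavy traffic theory, see Gromoll \cite{Gr} and Puha and
Williams \cite{PW}.

\begin{proposition}\label{pr:aver}
There is a constant $c_1$ with the following property. Let $[i,k]$ be a block
of scale $d\ge m/2$ on which $W_j=y_j+O^*(\sqrt d)$. Then
\begin{equation}\label{aver}
\sigma_k-\sigma_i=\sum_{j=i+1}^k\frac b{W_j}+\chi_i-\chi_k
+c_1\log\frac{y_k}{y_i}+O^*(d^{-1/30}).
\end{equation}
For PS, moreover, for every $j\in[i,k]$ except the first $O^*(d^{4/5})$, no
customer of $z_i$ is present at time $T_j$, and $\chi_j=\chi_*+O^*(d^{-1/15})$.
\end{proposition}

\begin{proof}[Proof for ROS]
Here $N_j$ is the least $p$ with $B_j+\dots+B_{j-p+1}\ge W_j$. Put
$p_j=\lfloor y_j/a\rfloor$ and $X_j=\sum_{0\le r<p_j}(B_{j-r}-a)$. By
\eqref{R2}, $X_j=O^*(d^{1/3})$ and $N_j-p_j=O^*(\sqrt d)$. Another use of
\eqref{R2} gives $W_j=aN_j+X_j+O^*(d^{1/4})$. Consequently,
$$
\Delta_j=\frac1{N_j}+O(q^{-2})=\frac a{W_j}+\frac{aX_j}{y_j^2}+O^*(d^{-13/12}).
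$$
For each of the $O(q)$ relevant values of $r$, the set $\{j\in(i,k]:p_j>r\}$
is an interval. By Abel summation and \eqref{reg}, the sum of
$(B_{j-r}-\E_nB_{j-r})/y_j^2$ over this interval is $O^*(\sqrt d/q^2)$.
Therefore $\sum_j(X_j-\E_nX_j)/y_j^2=O^*(d^{-1/6})$. By \eqref{mean},
$\E_nX_j=p_j\lambda_j\E^*B_1\xi_1+O(1)$. It remains to note that
\begin{equation}\label{log}
\sum_{j=i+1}^k\frac{\lambda_j}{y_j}=\frac1v\log\frac{y_k}{y_i}+O(1/d).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof for PS]
We use the attained service $s$ as a clock. Fix $x_0>0$ with
$\P^*\{B>2x_0\}\ge1/2$. Suppose that $p$ customers of the block arrive in an
$s$-interval of length $x_0$. By \eqref{reg}, the workload just after the last
of them is at least $x_0(p/3-4\ell\sqrt p)$, whence $p=O(q)$. Thus an
$s$-interval of length $2\ell$ contains $O(\ell q)$ arrivals. Every customer
leaves within such an interval.

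Let $N(s,x)$ be the number of residuals exceeding $x$ when the clock shows
$s$, and let $\mathcal N(s)=1+N(s,0)$. Then $\mathcal N(s)=O^*(q)$ for
$\sigma_i+2\ell\le s\le\sigma_k$. Put $\overline F(x)=\P^*\{B>x\}$. We claim
that, for such $s$,
\begin{equation}\label{ren}
N(s,x)=\sum_{j:\,s-2\ell<\sigma_j\le s}\I\{B_j>x+s-\sigma_j\}
=\frac1a\int_0^{2\ell}\overline F(x+r)\mathcal N(s-r)\,dr+O^*(q^{2/3}).
\end{equation}
To see this, split the indices into $O^*(q^{1/3})$ consecutive groups of size
at most $q^{2/3}$. The thresholds $x+s-\sigma_j$ are monotone in $j$. In each
group, apply \eqref{R2} to the largest and to the smallest threshold. The
differences of the corresponding values of $\overline F$ add up to at most
$1$. So the sum in \eqref{ren} equals
$\sum_j\overline F(x+s-\sigma_j)+O^*(q^{2/3})$. Next, real time runs at the
rate $\mathcal N$. By \eqref{R2} for $A_j$, the number of arrivals in
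$(s-r,s]$ is $a^{-1}\int_{s-r}^s\mathcal N+O^*(\sqrt q)$ for $r\le2\ell$.
Integration by parts now proves \eqref{ren}.

Let $f$ be the probability density on $[0,2\ell]$ proportional to
$\overline F$, and let $p=\lceil q^{1/5}\rceil$. Iterating \eqref{ren} with
$x=0$, we get
$$
\mathcal N(s)=\int f^{*p}(r)\mathcal N(s-r)\,dr+O^*(pq^{2/3})
\quad\mbox{for }s\ge\sigma_i+2\ell(p+1).
$$
The density $f$ contains a fixed multiple of the uniform density on $[0,x_0]$.
The $j$-fold convolution of the latter is unimodal with maximum $O(j^{-1/2})$.
Hence $\int|f^{*p}(r+x)-f^{*p}(r)|\,dr\le C(1+x)/\sqrt p$ for $x\ge0$. It
follows that $\mathcal N(s-r)=\mathcal N(s)+O^*(q^{9/10})$ for $r\le2\ell$ and
$s\ge\sigma_i+2\ell(p+2)$. For these $s$, \eqref{ren} becomes
$$
N(s,x)=a^{-1}\mathcal N(s)\,\E^*(B-x)^++O^*(q^{9/10}).
$$
Integrate this over $[0,2\ell]$ with respect to $dx$ and $x\,dx$. At
$s=\sigma_j$ we obtain $M_j=\chi_*W_j+O^*(q^{9/10})$. Only the first
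$O^*(q^{6/5})$ indices have been excluded, so the last assertion is proved.

We now prove \eqref{aver}. Between arrivals, $M$ decreases at the rate $W$ in
the clock $s$. By \eqref{Delta},
$M_j-M_{j-1}=B_j^2/2-\Delta_jW_j+O^*(1/q)$. Division by $W_j$ yields
\begin{equation}\label{corr}
\Delta_j=\frac{B_j^2}{2W_j}-(\chi_j-\chi_{j-1})
-\chi_{j-1}\frac{W_j-W_{j-1}}{W_j}+O^*(q^{-2}).
\end{equation}
In particular, $\chi_j-\chi_{j-1}=O^*(1/q)$. By \eqref{R1} and \eqref{Delta},
the increment of $W$ over $p$ steps is $O^*(\sqrt p+pd^{-1/3})$.

Apply \eqref{young} on the whole block to $e_j=(B_j^2-\E_nB_j^2)/4\ell$ and
$g_j=1/W_j$, with $\omega=O^*(d^{1/6}q^{-2})$. The resulting bound is
$O^*(d^{-1/6})$. Together with \eqref{mean} and \eqref{log}, this gives
$$
\sum_j\frac{B_j^2}{2W_j}=\sum_j\frac b{W_j}
+\frac{\E^*B_1^2\xi_1}{2v}\log\frac{y_k}{y_i}+O^*(d^{-1/6}).
$$
Further, $\sum_j(W_j-W_{j-1})/W_j=\log(y_k/y_i)+O^*(d^{-1/6})$.

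It remains to bound $\sum_jg_j(W_j-W_{j-1})$ with $g_j=(\chi_{j-1}-\chi_*)/W_j$.
Split the block into $O(q^{3/5})$ groups of at most $p=q^{9/10}$ indices. In
each group apply \eqref{young} with $\omega=O^*(\sqrt p\,q^{-2})$. Each of the
first $O^*(q^{3/10})$ groups contributes $O^*(q^{-11/20})$. In the others
$g_j=O^*(q^{-11/10})$, so each contributes $O^*(q^{-13/20})$. The total is
$O^*(q^{-1/20})=O^*(d^{-1/30})$. Summation of \eqref{corr} completes the proof.
\end{proof}

Our next step shows that the last segment feels the past only through the
workload. Let $a_0=2\chi_*$ for PS and $a_0=a$ for ROS. Let $z(x)$ be the list
of $\lceil x/a_0\rceil$ entries with sum $x$ in which all entries but the
first equal $a_0$. The {\it system restarted at $x$} has the state
$z'_{n-m}=z(x)$ and the same input after $T_{n-m}$. Its characteristics carry
a prime, and $\sigma'_{n-m}=0$.

\begin{proposition}\label{pr:restart}
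On $\Omega\cap\{\sigma_m<\infty\}$, the system restarted at $w'$ satisfies
$$
e^{-\kappa(\sigma_n-\sigma_{n-m})}\Phi(z_n,R)
=(1+O(1/\ell))\,e^{-\kappa\sigma'_n}\Phi(z'_n,R).
$$
\end{proposition}

\begin{proof}
In this proof we measure $\sigma$ and $s$ from $T_{n-m}$ in the original
system too. Proposition \ref{pr:tube} applies to both systems on $[n-m,n-m/2]$.

For ROS we have $W_k=W_k'$. The state $z(w')$ is what we would see if the last
$O(m^{2/3})$ service times before the restart were equal to $a$. This
replacement preserves \eqref{reg} for $B_j$ up to a constant factor. Nothing
else about the input was used in the ROS part of Proposition \ref{pr:aver}.
Hence $\sigma_{n-m/2}-\sigma'_{n-m/2}=O^*(m^{-1/30})$. At time $T_{n-m/2}$
only the last $O(m^{2/3})$ customers are present, so from then on the two
systems coincide.

For PS, $W_{n-m}-w'=O^*(hm^{-2/3})=O^*(m^{-1/6})$, and
$W_k-W_k'=W_{n-m}-w'+\sigma_k-\sigma_k'$. Let $X$ be the maximum of
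$|W_k-W'_k|$ over $[n-m,n-m/2]$. Subtracting the two versions of \eqref{aver}
gives $X\le O^*(1)+O(Xm^{-1/3})$, so $X=O^*(1)$. By Proposition \ref{pr:aver}
and the choice of $a_0$, both $\chi_k$ and $\chi'_k$ equal
$\chi_*+O^*(m^{-1/15})$ for $k=n-m$ and for $n-3m/4\le k\le n-m/2$. The same
subtraction now shows that, with some $\delta=O^*(m^{-1/30})$,
$$
|W_{n-m}-w'|\le\delta,\qquad|\sigma_k-\sigma_k'|\le\delta
\quad\mbox{for }n-3m/4\le k\le n-m/2.
$$
After $T_{n-m/2}$, both systems contain only customers with indices above
$n-3m/4$. By conservation of work, at any such time $u$ the value $s(u)$ is
the root $s$ of
$$
s+W_{n-m}+\sum_{j>n-m,\ T_j<u}B_j-(u-T_{n-m})
=\sum_{j>n-3m/4,\ T_j<u}(B_j+\sigma_j-s)^+.
$$
The value $s'(u)$ solves the same equation with $w'$ and $\sigma_j'$. The left
side increases in $s$, and the right side does not. Suppose that
$|\sigma_j-\sigma_j'|\le\delta$ for all $j$ in the last sum. Then the left
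side is at least the right side at $s=s'(u)+\delta$, and at most the right
side at $s=s'(u)-\delta$. By induction over the arrivals,
$|s(u)-s'(u)|\le\delta$ up to time $t$. Thus $\sigma_n$, $W_n$ and $s(z_n,R)$
differ from their primed versions by at most $2\delta$.
\end{proof}

\section{Construction of the harmonic function}\label{sec:harm}

In this section $n$ is central. For $m\le k\le n'$, define
$$
Z_k=\sum_{j=m+1}^k(\xi_j-\E_n\xi_j),\qquad\tau_k=\frac{\Var_nZ_k}{\Var_nZ_{n'}},
\qquad Z_k^\circ=Z_k-\tau_kZ_{n'}.
$$
Since $\Var_n\xi_j=v+O(d_j^{-1/3})$, summation from the nearer end gives
\begin{equation}\label{tau}
\tau_k=\frac{k-m}{n-2m}+O(d_k^{2/3}/n).
\end{equation}
For $w,x\in\mathcal X$, put
$$
\zeta_k(x)=(1-\tau_k)(w-\bar y_m)+\tau_k(x-\bar y_m)+Z_k^\circ,\qquad
J(x)=\kappa b\sum_{k=m}^{n'}\frac{\zeta_k(x)^2}{y_k^3}.
$$
If $(m,n']$ is regular, then $\zeta_k(x)=O^*(\sqrt{d_k})$.

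The following observation will be used several times. Let
$X_k=w+Y_k-Y_m+D_k$, where $D_m=0$ and $D_k-D_{k-1}=O^*(d_k^{-2/3})$. Then
\begin{equation}\label{bridge}
|X_{n'}-x|\le\ell^2\sqrt h\quad\mbox{implies}\quad
X_k=y_k+\zeta_k(x)+O^*(d_k^{1/3}),\quad m\le k\le n'.
\end{equation}
Indeed, by \eqref{mean}, $X_k-y_k=w-y_m+Z_k+\widetilde D_k$, where
$\widetilde D$ has the same properties as $D$. Summing from the nearer end, we
get $\widetilde D_k-\tau_k\widetilde D_{n'}=O^*(d_k^{1/3})$. Finally, $\sqrt h$
and $y_{n'}-\bar y_m$ are $O(m^{1/3})$.

Let $\bar\lambda=(\bar y_{m+1}-\bar y_m)/v$ and
$\bar S=\kappa b\int_0^m\bar y^{-1}$. To the outer segments we attach the weights
\begin{align*}
F_-&=\alpha(z_0)e^{\bar S+\bar\lambda w-\kappa\sigma_m}\,
\I\{W_0\le\ell,\ w\in\mathcal X,\ (0,m]\mbox{ regular}\},\\
F_+(x,r)&=\Phi(z_n',r)e^{\bar S+\bar\lambda x-\kappa\sigma_n'}\,
\I\{0\le r\le\ell,\ x\in\mathcal X,\ (n-m,n]\mbox{ regular}\},
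\end{align*}
where the system is restarted at $x$. As functions of $z_0$ and of the $m$
pairs involved, these weights depend on neither $n$ nor $t$. Let
$\mathcal L_-$ and $\mathcal L_+$ be the products of
$e^{\Lambda(\lambda_j)-\lambda_j\xi_j}$ over the first and the last segment.

\begin{proposition}\label{pr:fact}
On $\Omega$,
$$
\Pi_n=(1+O(1/\ell))\,e^{-S_n}\,\mathcal L_-F_-\;e^{-J(w')}\;\mathcal L_+F_+(w',R).
$$
Moreover, $\E_n\mathcal L_-F_-\le\mathsf Me^{\log^Cn}$, and
$\mathcal L_+F_+(x,r)\le\Xi$ for all $x$ and $r$, where $\Xi$ depends only on
the last segment and $\E_n\Xi\le e^{\log^Cn}$.
\end{proposition}

\begin{proof}
If $\sigma_m=\infty$, then both sides vanish. Otherwise, summation by parts
shows that the middle segment contributes to $\log\Pi_n$ the amount
\begin{equation}\label{mid}
\lambda_{m+1}(W_m+W_{n-m})-\kappa(\sigma_{n-m}-\sigma_m)
-\sum_{k=m+1}^{n-m-1}\mu_kW_k
+\sum_{j=m+1}^{n-m}\bigl(\Lambda(\lambda_j)+\iota\lambda_j\Delta_j\bigr).
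\end{equation}
We evaluate this up to errors which are summable over the dyadic blocks.

First, sum \eqref{aver} over these blocks. The logarithms cancel because
$y_m=y_{n-m}$. For PS, both $\chi_m$ and $\chi_{n-m}$ are
$\chi_*+O^*(m^{-1/15})$. So
$\sigma_{n-m}-\sigma_m=\sum b/W_k+O^*(m^{-1/30})$.

Second, for PS the partial sums of $\Delta_j-b/y_j$ in a block of scale $d$
are $O^*(d^{1/6})$, by \eqref{tube} and \eqref{aver}. The sequence $\lambda_j$
is monotone and of order $d^{-1/3}$. Abel summation and \eqref{log} give
$\sum\lambda_j\Delta_j=O^*(m^{-1/6})$.

Third, $\sum\lambda_j^3=0$ by symmetry. Hence
$\sum\Lambda(\lambda_j)=\int_m^{n-m}y'^2/2v+O(m^{-1/3})$.

Fourth, \eqref{bridge} applies to $X_k=W_k$ and $x=w'$. Therefore
$$
\frac1{W_k}+\frac{W_k}{y_k^2}=\frac2{y_k}+\frac{(W_k-y_k)^2}{y_k^2W_k}
=\frac2{y_k}+\frac{\zeta_k(w')^2}{y_k^3}+O^*(d_k^{-7/6}),\qquad m\le k\le n'.
$$
The quadratic terms with $n'<k\le n-m$ add up to $O^*(h/m)$.

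Consequently, \eqref{mid} equals
$$
\bar\lambda(w+w')-\int_m^{n-m}\Bigl(\frac{2\kappa b}y-\frac{y'^2}{2v}\Bigr)dx
-J(w')+O(1/\ell).
$$
Since $\bar y'^2/2v=\kappa b/\bar y$, the integral is
$S_n-2\bar S+O(mn^{-2/3})$. With Proposition \ref{pr:restart}, this proves
the first assertion.

For the second one, sum by parts in each outer segment as in \eqref{Pi}. The
boundary term at the inner end cancels $\bar\lambda w$ or $\bar\lambda x$ up
to $O(1)$. In either segment,
$\sum2\kappa b/y_k-\sum\Lambda(\lambda_k)=\bar S+O(\log n)$. Also,
$\Phi(z_n',r)e^{\varepsilon W_n'}=O(m)$. Thus Proposition \ref{pr:block}
bounds $\mathcal L_-F_-$ by
$n^C\exp\{(\theta+\varepsilon)W_0+\sum\mathcal E_I\}$, and $\mathcal L_+F_+$
by $\Xi=n^C\exp\{\sum\mathcal E_I\}$. Each sum runs over the blocks of the
segment concerned.
\end{proof}

It remains to integrate over the middle segment. Let $\varphi_u$ be the
centred normal density with variance $u$, and put
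$$
v_1=\frac{\Var^*A\,\Var^*B}v,\qquad
\mathcal G(x)=\exp\Bigl\{-\frac{(x-\bar y_m)^2}{6vm}\Bigr\}.
$$

\begin{proposition}\label{pr:local}
Fix $z_0$ and regular outer segments such that $F_->0$, and let $\E_n'$ be the
corresponding conditional expectation. Let $\psi$ be measurable, with values
in $[0,1]$, and zero outside $\mathcal X\times[0,\ell]$. Then, uniformly in
all these data and up to a negligible additive error,
\begin{multline*}
\E_n'\{e^{-J(w')}\psi(w',R);\Omega\}\\
=(1+O(1/\ell))\Bigl(\frac{\bar y_m}{12\pi vn\rho}\Bigr)^{1/2}
\varphi_{v_1n}(t-an)\,\mathcal G(w)\iint\psi(x,r)\mathcal G(x)\,dx\,dr.
\end{multline*}
\end{proposition}

\begin{proof}
All integrands below are bounded, so events of negligible probability may be
inserted and removed freely.

{\it Smoothing.} The law of a sum of two copies of $A$ dominates a multiple of
a uniform law. The same is true for $B$, and both statements hold uniformly
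under $\P_n$. Hence, up to $O(e^{-ch})$ in total variation, the sum of the
$A_j$ over $(n',n-m]$ is a sum of $\lfloor ch\rfloor$ independent uniform
variables and of one further independent variable. Such a sum has a density of
size $O(h^{-1/2})$ with derivative $O(h^{-1})$. The same applies to the $B_j$.

After multiplication by a Lipschitz cut-off, we find that the law of
$(Y_{n-m}-Y_{n'},\,T_{n-m}-T_{n'})$ is within a negligible total variation
distance of a measure whose density $p$ has Lipschitz constant $O(h^{-3/2})$
and vanishes at distances above $2\ell\sqrt h$ from the mean. The first
coordinate of this mean is $O(\sqrt h)$. Put $t'=t-(T_n-T_{n-m})$. Up to a
negligible error, the expectation in question is the integral of $\psi(x,r)$
against
\begin{equation}\label{dens}
\E_n'\,e^{-J(x)}p(x-W_{n'},\ t'-r-T_{n'}).
\end{equation}
We fix $(x,r)\in\mathcal X\times[0,\ell]$ and evaluate \eqref{dens}.

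{\it Linearisation.} Suppose that $(m,n']$ is regular, and put
$$
\widetilde W_k=w+Y_k-Y_m+\iota b\sum_{j=m+1}^k
\Bigl(\frac1{y_j}-\frac{\zeta_j(x)}{y_j^2}\Bigr).
$$
We claim that $W_{n'}-\widetilde W_{n'}=O^*(1)$ if at least one of these two
numbers is within $\ell^2\sqrt h$ of $x$. For ROS they are equal, so consider
PS. If
\begin{equation}\label{close}
W_j=y_j+\zeta_j(x)+O^*(d_j^{1/3})\quad\mbox{for }m\le j\le k,
\end{equation}
then $1/W_j=1/y_j-\zeta_j(x)/y_j^2+O^*(1/d_j)$, and Proposition \ref{pr:aver}
gives $W_k-\widetilde W_k=O^*(1)$.

When $W_{n'}$ is close to $x$, \eqref{close} follows for $k=n'$ from
Proposition \ref{pr:tube} and \eqref{bridge}. When $\widetilde W_{n'}$ is
close to $x$, \eqref{bridge} applies to $\widetilde W$. The steps of
$W-\widetilde W$ are $O(\ell)$, so \eqref{close} holds up to and including the
first $k$ with $|W_k-\widetilde W_k|>m^{1/3}$. But at this $k$ the difference
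would be $O^*(1)$. So there is no such $k$, and the claim follows.

{\it Normal approximation.} We use Sakhanenko's theorem \cite{Sa}. Let $X_j$
be independent and centred, with $\lambda\E|X_j|^3e^{\lambda|X_j|}\le\E X_j^2$
for some $\lambda>0$ and all $j$. Then they can be coupled with independent
centred normal variables $X_j'$ with the same variances so that, for an
absolute constant $c>0$,
$$
\E\exp\Bigl\{c\lambda\max_k\Bigl|\sum_{j\le k}(X_j-X_j')\Bigr|\Bigr\}
\le1+\lambda\Bigl(\sum\E X_j^2\Bigr)^{1/2}.
$$
We apply it separately to the centred $A_j$ and $B_j$, $m<j\le n'$. Outside an
event of negligible probability, the replacement by normal variables changes
all partial sums by at most $\ell$. It then changes $J(x)$ by $O^*(m^{-1/2})$,
and $\widetilde W_{n'}$ and $T_{n'}$ by $O(\ell)$.

By the claim above, the value of $p$ in \eqref{dens} lies between the values
of two functions $p_-$ and $p_+$ at the normal version of
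$(x-\widetilde W_{n'},\,t'-r-T_{n'})$. Here $p_\pm-p$ is $O^*(h^{-3/2})$ times
the indicator of a disc of radius $3\ell\sqrt h$. The integrals of $p_\pm$ and
of $|p_\pm|$ are $1+O^*(h^{-1/2})$.

From now on all variables are normal. Then $Z_{n'}$ is independent of
$Z^\circ$ and has variance $vn(1+O(n^{-1/3}))$. Both $J(x)$ and
$\widetilde W_{n'}-Z_{n'}$ are functions of $Z^\circ$, and the latter is
$O^*(n^{1/3})$ outside an event of negligible probability. Regression of $A_j$
on $\xi_j$ gives
$$
T_{n'}-\E_n'T_{n'}=r_*Z_{n'}+\sum_j(r_j-r_*)(Z_j-Z_{j-1})+\Theta,
\qquad r_j-r_*=O(d_j^{-1/3}).
$$
Here $r_*$ is a constant, and $\Theta$ is independent of $Z$ with variance
$v_1n(1+O(n^{-1/3}))$. The sum has variance $O(n^{1/3})$, and
$\E_n'T_{n'}=an+O(n^{1/3})$. So, outside an event of negligible probability,
only the values
$$
Z_{n'}=O^*(n^{1/3}),\qquad\Theta=t-an+O^*(n^{1/3})
$$
contribute. On these ranges both normal densities are constant up to a factor
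$1+O^*(n^{-1/6})$. Integrate first over $\Theta$ and then over $Z_{n'}$. Up to
a negligible error, \eqref{dens} equals
$$
(1+O(1/\ell))\,\varphi_{v_1n}(t-an)\,\varphi_{v(n-2m)}(x-w)\,\E e^{-J(x)}.
$$

{\it The Gaussian integral.} Let $X$ be a Brownian bridge on $[m,n-m]$ with
variance parameter $v$, from $x_1=w-\bar y_m$ to $x_2=x-\bar y_m$. We can
realise $X$ and $\zeta_k(x)$ from one standard bridge. By \eqref{tau} and the
Gaussian bound for its increments, $\zeta_k(x)-X(u)=O^*(d_k^{1/3})$ and
$X(u)=O^*(\sqrt{d_k})$ for $|u-k|\le1$, outside an event of negligible
probability. Then
$$
J(x)=\frac1{2v}\int_m^{n-m}\frac{2K}{y^3}X^2\,du+O^*(m^{-1/6}).
$$
The classical formula for quadratic functionals of the Brownian bridge, see
\cite{GY}, reads
\begin{equation}\label{GY}
\varphi_{v(n-2m)}(x_2-x_1)\,
\E\exp\Bigl\{-\frac1{2v}\int_m^{n-m}\frac{2K}{y^3}X^2\Bigr\}
=\frac{\exp\{-[\phi\phi']_m^{n-m}/2v\}}{\sqrt{2\pi vf(n-m)}}.
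\end{equation}
Here $f$ and $\phi$ solve the equation $f''=2Ky^{-3}f$, with $f(m)=0$,
$f'(m)=1$, $\phi(m)=x_1$ and $\phi(n-m)=x_2$.

Differentiation of $y''=-K/y^2$ shows that $f_1=y'$ and
$f_2=2y+3(n/2-u)y'$ are solutions. The first is odd and the second is even
about $n/2$, where we find that $f_1f_2'-f_1'f_2=K/\rho$. Hence
\begin{align*}
f(n-m)&=\frac{2\rho}Kf_1(m)f_2(m)=\frac{6n\rho}{\bar y_m}\bigl(1+O((m/n)^{2/3})\bigr),\\
[\phi\phi']_m^{n-m}&=-\frac{(x_1-x_2)^2}2\frac{f_1'(m)}{f_1(m)}
-\frac{(x_1+x_2)^2}2\frac{f_2'(m)}{f_2(m)}
=\frac{x_1^2+x_2^2}{3m}+O^*((m/n)^{2/3}).
\end{align*}
Substitution into \eqref{GY} finishes the proof.
\end{proof}

Propositions \ref{pr:negl}, \ref{pr:fact} and \ref{pr:local} lead to the main
result on the kernel $Q$.

\begin{theorem}\label{th:harm}
For every state $z$, the limit
$$
H(z)=\lim_{t\to\infty}t^{5/6}e^{\beta t^{1/3}}U(t,z)
$$
exists and is finite. The function $H$ is harmonic, $QH=H$, and there is
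$x_*$ such that $H(z)>0$ whenever $W(z)>x_*$. Moreover, for some $\delta>0$,
$$
G(t)=\E\alpha(z_0)H(z_0)+O(\mathsf Mt^{-\delta}).
$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{pr:local} with $\psi=\mathcal L_+F_+/\Xi$, multiply by
$\mathcal L_-F_-\Xi$, and average over $z_0$ and the outer segments. By
Proposition \ref{pr:fact}, the additive error is $\mathsf M$ times a negligible
quantity. In the main term, the factors $\mathcal L_\pm$ turn $\P_n$ back into
$\P^*$. For central $n$ we have $S_n=\beta t^{1/3}+O(1/\ell)$, and $n\rho$ is
a constant multiple of $n^{5/3}$. Also,
$\sum_n\varphi_{v_1n}(t-an)=1/a+O(1/\ell)$. Thus Proposition \ref{pr:negl} gives
\begin{equation}\label{key}
G(t)=C_\ell(1+O(1/\ell))+O(\mathsf Me^{-\ell^c}),
\end{equation}
where, with a constant $c_2>0$,
$$
C_\ell=c_2\,m^{1/3}\,\E^*F_-\mathcal G(w)\iint\E^*F_+(x,r)\mathcal G(x)\,dx\,dr.
$$

The number $C_\ell$ does not depend on $t$, and we can eliminate it by
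comparing two distant values of $t$. A comparison of this kind is used for
percolation arm probabilities in \cite{DGLZ}. An even
$\ell\in[t^{\eta/2},t^\eta]$ is admissible for every $t_1\in[t,t^2]$. Taking
$\eta=1/(10D)$, we obtain, with some $\delta>0$,
\begin{equation}\label{step}
G(t_1)=G(t)(1+O(t^{-\delta}))+O(\mathsf Me^{-t^\delta}),\qquad t\le t_1\le t^2.
\end{equation}
These errors are summable along the sequence $t,t^2,t^4,\ldots$, so the
product of the factors converges. By \eqref{Phi},
$\E\alpha(z_0)U(t,z_0)=O(\mathsf M)$ on bounded intervals. Hence
$\sup_tG(t)=O(\mathsf M)$, the limit $G(\infty)$ exists, and
$G(t)=G(\infty)+O(\mathsf Mt^{-\delta})$. Furthermore,
\begin{equation}\label{pos}
G(\infty)\ge G(t)/2-C\mathsf Me^{-t^\delta}\quad\mbox{for all large }t.
\end{equation}

Take $z_0=z$ non-random. If $\alpha(z)=0$, then $U(t,z)=0$. In all cases we
conclude that $H(z)$ exists and that
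$$
\alpha(z)U(t,z)\le Ce^{(\theta+2\varepsilon)W(z)}(1+t)^{-5/6}e^{-\beta t^{1/3}}.
$$
Dominated convergence gives $G(\infty)=\E\alpha(z_0)H(z_0)$ for random $z_0$.
It also applies to the identity
$$
U(t,z)=\Phi(z,t)+\E^*_z\{e^{-\kappa\Delta_1}U(t-A_1,z_1);A_1\le t\},
$$
because $W(z_1)\le W(z)+B_1$, $N(z_1)\le N(z)+1$ and
$\E^*e^{4\varepsilon(A+B)}<\infty$. Since $\Phi(z,t)$ decays exponentially in
$t$, we get $H=QH$.

It remains to prove positivity. Let $\eta$ be arbitrary again, and choose $n$
with $|an-t|\le a$. For $j\le m$, the sums $Y_j$ and $Y_{n-j}-Y_n$ have means
at least $cj^{2/3}$ under $\P_n$. By Bernstein's inequality, there is a
constant $x_*$ such that the following event has probability at least $1/2$
for large $t$: both outer segments are regular, both $Y_m$ and $Y_{n-m}-Y_n$
are within $\sqrt m\log m$ of $\bar y_m$, and
$$
Y_j-B_j>-x_*\ \mbox{ for }1\le j\le m,\qquad
Y_j-Y_n-B_j>-x_*\ \mbox{ for }n-m<j\le n.
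$$
Fix $z_0=z$ with $W(z)>x_*$; constants may now depend on $z$. Fix also
$r_0\in(0,x_*)$ with $\P\{A>r_0\}>0$. Let $\psi$ be the indicator of the
rectangle
$$
x_*\le x+Y_n-Y_{n-m}\le x_*+1,\qquad0\le r\le r_0.
$$
Consider the event just described and $(x,r)$ in this rectangle.

For ROS, the list does not become empty in the first segment or in the
restarted system, so $\Delta_j\le\log2$ there, and $N(z_n',r)\ge1$. For PS,
$\Delta_j\le2\ell$. Also, $W_j\ge Y_j\ge y_j/2$ for $\ell^7\le j\le m$, so that
$\sigma_m=O^*(m^{1/3})$ by \eqref{Delta}. In both cases
$w=\bar y_m+O(\sqrt m\log m)$, and $\mathcal L_\pm F_\pm\ge e^{-C\ell m}$.

For our $\psi$, the main term in Proposition \ref{pr:local} is at least
$e^{-C\log^2t}$, which exceeds the negligible error. By Proposition
\ref{pr:fact}, $G(t)\ge e^{-C\ell m}\ge\exp\{-Ct^{(D+1)\eta}\}$. Choose $\eta$
with $(D+1)\eta<\delta$. Then \eqref{pos} shows that $H(z)>0$.
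\end{proof}

\section{Stationary queues: asymptotic behaviour of sojourn and waiting times}
\label{sec:queue}

Let $z_0$ now be the stationary state. Since $\E^*\xi_1=0$ and $v>0$, we have
$\P\{B>A\}>0$, so $W_0$ is unbounded. By Theorem \ref{th:harm}, for each of
the two disciplines,
$$
C_*:=\E\alpha(z_0)H(z_0)\in(0,\infty).
$$
We recall that the distributions of $A$ and $B$ are non-singular, that $\E^*$
refers to the density $e^{\theta(B-A)+\gamma A}$, and that $a=\E^*B$ and
$v=\Var^*A+\Var^*B$.

\begin{theorem}\label{th:ps}
Suppose that \eqref{cramer} and \eqref{tail} hold. Then the stationary sojourn
time in the $GI/GI/1$ processor sharing queue satisfies
$$
\P\{V>t\}\sim C_*\,L\Bigl(\frac{2\beta t^{1/3}}{3(\nu-\theta)}\Bigr)\,
t^{-5/6}e^{-\gamma t-\beta t^{1/3}}\quad\mbox{as }t\to\infty,
$$
where
$$
\beta=\frac32\Bigl(\frac{\pi^2(\nu-\theta)^2(\E^*B^2)^2}{av}\Bigr)^{1/3}.
$$
\end{theorem}

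\begin{theorem}\label{th:ros}
Suppose that \eqref{cramer} holds. Then the stationary waiting time in the
$GI/GI/1$ queue with random order of service satisfies, for some $\delta>0$,
$$
\P\{V>t\}=C_*\,t^{-5/6}e^{-\gamma t-\beta t^{1/3}}(1+O(t^{-\delta})),\qquad
\beta=3\Bigl(\frac{\pi^2a}{2v}\Bigr)^{1/3}.
$$
\end{theorem}

Under our assumptions, Theorem \ref{th:ps} replaces the factor $e^{o(t)}$ in
the result of Mandjes and Zwart \cite{MZ} by its exact asymptotics. In contrast
to \cite{Pol,Fl,ZK}, neither theorem requires $A$ or $B$ to be exponential.
The power $t^{-5/6}$ is the same for all the queues considered. It comes from
the factor $(n\rho)^{-1/2}$ in Proposition \ref{pr:local}, because the
model-dependent logarithms in \eqref{aver} cancel between the rise and the
fall of the workload.

\begin{example}
Let $A$ and $B$ have gamma distributions with the same shape $k>0$ and with
rates $\varrho<1$ and $1$. Then $\theta=1-\sqrt\varrho$ and
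$\gamma=(1-\sqrt\varrho)^2$, and under $\P^*$ both rates equal $\sqrt\varrho$.
Put $\beta_0=3(\pi/2)^{2/3}\varrho^{1/6}$. For ROS we obtain, for every $k$,
$$
\P\{V>t\}\sim C\,t^{-5/6}e^{-\gamma t-\beta_0t^{1/3}},
$$
while for PS
$$
\P\{V>t\}\sim C'\,t^{(2k-7)/6}
\exp\Bigl\{-\gamma t-\Bigl(\frac{k+1}2\Bigr)^{2/3}\beta_0t^{1/3}\Bigr\}.
$$
For $k=1$ both formulas have the exponents found by Pollaczek and Flatto. For
$k>1$ processor sharing has the lighter tail, and for $k<1$ it has the heavier
one. This difference is invisible on the logarithmic scale.
\hfill$\Box$
\end{example}

\begin{proof}[Proof of Theorems \ref{th:ps} and \ref{th:ros}]
Theorem \ref{th:ros} follows from \eqref{rep} and Theorem \ref{th:harm}. For
PS, the same argument gives
$$
\E e^{-\nu s(t)}\sim C_*t^{-5/6}e^{-\gamma t-\beta t^{1/3}},
$$
and by \eqref{ps.rep} we have to insert the factor $L(s(t))$. The function $L$
is locally bounded and $s(t)\le t$, so $L(s(t))\le t^C$. Hence the terms
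discarded in Proposition \ref{pr:negl} may still be discarded. On $\Omega$,
the outer segments and the time after $T_n$ contribute $O(\ell m)$ to $s(t)$.
By \eqref{tube}, \eqref{aver} and \eqref{Sn}, uniformly on $\Omega$ and in
central $n$,
\begin{equation}\label{st}
s(t)=\frac{bn}\rho+O^*(m+n^{1/6})\sim\frac{2\beta t^{1/3}}{3\kappa}.
\end{equation}
The uniform convergence theorem for regularly varying functions completes the
proof.
\end{proof}

The same estimates describe how a long delay occurs.

\begin{corollary}
Under the conditions of either theorem, conditionally on $V>t$, the largest
workload of the other customers during $[0,t]$, divided by $t^{2/3}$,
converges in probability to $(2v\kappa b/\pi^2a^2)^{1/3}$. For PS, the service
time of the tagged customer, divided by $t^{1/3}$, converges in probability to
$2\beta/(3(\nu-\theta))$.
\end{corollary}

\begin{proof}
We have seen that, with conditional probability tending to $1$, the number $n$
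of arrivals in $(0,t]$ is central and $\Omega$ occurs. By \eqref{tube}, the
largest workload is then asymptotic to $\max y=2\rho$. For PS, given the
input, the tagged service time is distributed as $B$ conditioned to exceed
$s(t)$. By \eqref{tail} the overshoot is tight, so the second assertion
follows from \eqref{st}.
\end{proof}

Let us finally indicate the limits of these results. The constant $C_*$ is
given through the harmonic function $H$, not in closed form. Singular
distributions, and in particular deterministic ones, are excluded by the
smoothing step of Proposition \ref{pr:local}. For PS, service times with tails
lighter than every exponential are not covered. There the answer can take a
different form: Egorova, Zwart and Boxma \cite{EZB} showed that it is purely
exponential for the $M/D/1$ queue.

\end{document}
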